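\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ind{\operatorname{Ind}}
\def\Coind{\operatorname{Coind}}
\def\ind{\operatorname{ind}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\Sym{\operatorname{Sym}}
\def\R{\mathbb{R}}
\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\ZZ{\mathcal{Z}}
\def\b{\mathfrak{b}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\k{\mathfrak{k}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\s{\mathfrak{s}}
\def\ol{\overline}
\def\sub{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
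\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Peter--Weyl theorem for supersymmetric spaces]{A Peter--Weyl theorem for supersymmetric spaces, and the action of the anticentre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghost distributions were introduced in order to study the functions on a supersymmetric space $G/K$ and to detect projective modules. We prove a Peter--Weyl theorem for $k[G/K]$ which holds for every involution of every connected quasireductive supergroup. It gives a filtration by finite-dimensional submodules, whose layers are parabolically induced from bounded pieces of the functions on symmetric spaces of Levi subgroups. No Iwasawa decomposition, invariant form or typicality is assumed. The main step is a branching theorem which computes the $K$-cohomology of a family of Weyl modules in all degrees. We also determine the action of Gorelik's anticentre on the whole category of $G$-modules. In particular we prove Sherman's conjecture that its least element $T_{\g}$ sends the top of each indecomposable projective to the socle and annihilates all other indecomposable modules.
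\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $G$ be a connected quasireductive supergroup over an algebraically closed field $k$ of characteristic zero, let $\theta$ be an involution of $G$, and let $(G^\theta)^\circ\sub K\sub G^\theta$. In \cite{Sh1}, Sherman extended Gorelik's anticentre \cite{Go} from the enveloping algebra to the supersymmetric space $G/K$. The resulting ghost distributions bear on two problems. One is to understand $k[G/K]$ as a $G$-module, or equivalently the branching from $G$ to $K$. The other is to detect projective modules. For Kac--Moody pairs with an Iwasawa decomposition, the Harish-Chandra polynomials of ghost distributions are now known, by \cite{Sh2} and the work of Reif, Sahi, Serganova and Sherman \cite{RSSS}. This article is about the two problems themselves.

\subsection{Functions on supersymmetric spaces}
When $G$ is even, the Cartan--Helgason theorem writes $k[G/K]$ as a direct sum of irreducible modules indexed by the spherical dominant weights. In the super setting $k[G/K]$ is usually neither semisimple nor injective. Under an Iwasawa hypothesis its socle is multiplicity-free \cite{Sh1}, and for Kac--Moody pairs its highest weight vectors were studied by Alldridge and Schmittner \cite{AS} and by Sherman \cite{Sh3}. For the pair $(\mathfrak{gl}(m|2n),\mathfrak{osp}(m|2n))$, Sergeev and Veselov \cite{SV} related the spherically typical projective modules to deformed Calogero--Moser systems. For the diagonal pair attached to $GL(m|n)$, La Scala and Zubkov \cite{LZ} constructed a Donkin--Koppinen filtration. The general problem is Question A of \cite{Sh3}.

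\subsection{The Peter--Weyl filtration}
Let $S\sub G_0$ be a maximal torus containing a maximal $\theta$-split torus $A$. Let $E$ be the real span of the characters of $S$, with a positive definite inner product invariant under $\theta$ and the Weyl group. Write $E^-$ for the $(-1)$-eigenspace of $\theta$. Each $\nu\in E$ defines a parabolic subgroup $Q^\nu$ with Levi subgroup $G^\nu$. If $\nu\in E^-$ and $K^\nu:=K\cap G^\nu$, then $G^\nu/K^\nu$ is again a supersymmetric space.

Let $R$ be the sum of the lengths of the odd roots, counted with multiplicity, and form the convex body
\[
\Omega=\sum_{Y}B_{2R}(Y).
\]
Here $Y$ runs over the subspaces of $E$ spanned by roots, and $B_t(Y)$ is the closed ball of radius $t$ in $Y$. Let $\Omega_\nu$ be the set of $\mu\in E$ whose nearest point in $\Omega$ is $\mu-\nu$. We define:
\begin{itemize}
\item $F_r$, resp.\ $F_{<r}$, to be the largest submodule of $k[G/K]$ whose weights have distance at most $r$, resp.\ less than $r$, from $\Omega$;
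\item $\BB_\nu$, for $\nu\in E^-$, to be the largest $G^\nu$-submodule of $k[G^\nu/K^\nu]$ whose weights lie in $\Omega_\nu$.
\end{itemize}

\begin{thm}\label{intro_PW}
The modules $F_r$ and $\BB_\nu$ are finite-dimensional, and the $F_r$ exhaust $k[G/K]$. For every $r\geq0$ we have an isomorphism of $G$-modules
\[
F_r/F_{<r}\cong\bigoplus_{\substack{\nu\in E^-\text{ dominant}\\ |\nu|=r}}H^0(G/Q^{-\nu},\BB_\nu).
\]
Further, $H^i(G/Q^{-\nu},\BB_\nu)=0$ for $i>0$.
\end{thm}

If $G$ is even then $\Omega=\{0\}$, and this is the Cartan--Helgason theorem. In general the theorem says that, for a fixed weight of the central torus, $k[G/K]$ consists of one finite-dimensional submodule together with layers induced from smaller supersymmetric spaces. It applies to atypical blocks, to the queer and periplectic pairs, and to pairs without an Iwasawa decomposition. The characters of all the $\BB_\nu$ can be computed recursively (Corollary \ref{cor_char}).

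Away from the walls the layers are explicit. Let $Z$ be the centralizer of $A$ in $G$, and let $\Lambda\sub E^-$ be the character lattice of $A/(A\cap K)$. For $\lambda\in\Lambda$ write $I(\lambda)$ for the $\lambda$-eigenspace of $A$ in $k[Z/(Z\cap K)]$.

\begin{cor}\label{intro_regular}
Let $c=\max_{y\in\Omega}|y|$. Suppose that $\lambda\in\Lambda$ is dominant and that $|(\lambda,\alpha)|>c|\alpha|$ for every root $\alpha$ which is not orthogonal to $E^-$. If $\lambda\in\Omega_\nu$, then the layer indexed by $\nu$ is $H^0(G/Q^{-\lambda},I(\lambda))$.
\end{cor}

For a Kac--Moody pair with an Iwasawa decomposition, $I(\lambda)$ is one-dimensional.

\subsection{Branching}
Let $N$ be a finite-dimensional $G^\nu$-module with weights in $\Omega_\nu$. We call $V_\nu(N):=H^0(G/Q^\nu,N^*)^*$ its Weyl module. Theorem \ref{intro_PW} rests on the following form of the Cartan--Helgason theorem, which holds in all cohomological degrees.

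\begin{thm}\label{intro_branching}
For dominant $\nu$ we have
\[
\Ext^\bullet_K(V_\nu(N),k)\cong
\begin{cases}\Ext^\bullet_{K^\nu}(N,k)&\text{if }\nu\in E^-,\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

A consequence for arbitrary finite-dimensional modules is given in Corollary \ref{cor_les}.

\subsection{The operator $T_{\g}$}
The anticentre $\AA\sub\UU\g$ consists of elements $T_z$, depending linearly on $z$ in the centre of $\UU\g_{\ol0}$, and $T_{\g}:=T_1$ is its element of least degree. We recall the definitions in Section \ref{sec_ghost}. It was shown in \cite{Sh1} that $T_{\g}$ is nonzero on a simple module $L$ exactly when $L$ is projective. Conjecture 1.7 of that article, and its companion in Section 9.2, predict the action of $T_{\g}$ on all modules. They were proven in \cite{GSS} when $G_0$ is a central torus. Parts (1) and (2) of the next theorem prove them in general, and parts (3) and (4) describe the rest of the anticentre.

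\begin{thm}\label{intro_ghost}
Let $L$ be a simple $G$-module with projective cover $P(L)$.
\begin{enumerate}
\item $T_{\g}$ annihilates the radical of $P(L)$, and maps $P(L)$ onto its socle.
\item $\AA$ annihilates every $G$-module which has no nonzero projective summand.
\item On $P(L)$ we have
\[
T_z=\frac{\tr_{P(L)}(z)}{\dim P(L)}\,T_{\g}.
\]
\item Given finitely many simple modules, distinct up to parity shift, the scalars in (3) may be prescribed arbitrarily.
\end{enumerate}
\end{thm}

Thus for any finite-dimensional $M$ and simple $L$, some element of $\AA$ has rank $m\dim L$ on $M$, where $m$ is the number of summands of $M$ isomorphic to $P(L)$ up to parity. Also, $T_{\g}\,k[G/K]$ is the socle of the projective part of $k[G/K]$.

\subsection{Methods}
The use of convex windows of weights is taken from the work of \v{S}penko and Van den Bergh \cite{SVdB} on quotient stacks. Section \ref{sec_windows} adapts it to our needs. The cohomology of flag supervarieties goes back to Penkov \cite{Pe}, and Gruson and Serganova \cite{GS} expressed projective modules through it in the Grothendieck group. The step which is particular to symmetric spaces is Theorem \ref{intro_branching}. We prove it by Bruhat's method, one orbit at a time, using local cohomology as in \cite{Ke}. The proof of Theorem \ref{intro_ghost} is modelled on the theory of Higman's ideal \cite{Hi} and on the trace arguments of Benson and Carlson \cite{BC}. The twist in the anticentre replaces a superdimension by a dimension, which cannot vanish.

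\subsection{Future work}
We do not determine the submodule structure of the modules $\BB_\nu$, and we do not decompose $k[G/K]$ into indecomposable summands. The body $\Omega$ was chosen to allow a uniform proof, and for particular pairs it should be possible to shrink it considerably.

\subsection{Outline of paper}
Section 2 fixes notation. In Section 3 we construct the Weyl modules and use them to filter projective modules. Section 4 proves the branching theorem, and Section 5 proves the Peter--Weyl theorem and its corollaries. Section 6 treats the anticentre, and is independent of Sections 3--5.

\section{Preliminaries}

\subsection{Representations of supergroups}
Modules are rational left modules. The spaces $\Hom$ and $\Ext$ include odd morphisms. Dimensions, traces and characters ignore parity, and $\str$ denotes the supertrace.

We use the following facts from \cite{Se}. The modules $\Ind_{\g_{\ol0}}^{\g}V=\UU\g\otimes_{\UU\g_{\ol0}}V$, for $V$ a finite-dimensional $G_0$-module, are both projective and injective. Every finite-dimensional projective module is a summand of one of them. In particular $P(L)$ is a summand of $\Ind_{\g_{\ol0}}^{\g}L$. Projectivity is preserved by duals, by tensoring with any module, and by restriction to quasireductive subgroups.

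Let $J\sub J'$ be supergroups, and write $\ind_J^{J'}$ for the right adjoint of restriction. The quotient $J'/J$ is a smooth supervariety \cite{MT}. We have $R^i\ind_J^{J'}F=H^i(J'/J,F)$, where $F$ also denotes the associated bundle, and
\begin{equation}\label{frobenius}
\Ext^\bullet_{J'}(V,R\ind_J^{J'}F)=\Ext^\bullet_J(V,F);
\end{equation}
see \cite[Section 2]{Br}. Write $X=G/K$ and $\g=\k\oplus\p$. Since $X$ is affine, we have $\Ext^\bullet_G(V,k[X])=\Ext^\bullet_K(V,k)$. Taking $V$ projective, we see that every simple module has finite multiplicity in $k[X]$. As a $G_0$-module, $k[X]\cong\ind_{K_0}^{G_0}\Lambda^\bullet\p_{\ol1}^*$.

\subsection{Parabolic subgroups}
Keep $A$, $S$, $E$ and $E^-$ as in the introduction, and let $W$ be the Weyl group of $G_0$. We use the inner product to identify $E$ with the real span of the cocharacters. The roots are the nonzero weights of $\g$, and $\Delta_{\ol1}$ is the multiset of odd roots.

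\begin{remark}[\textbf{Caution}]
Our inner product is positive definite. It is not the form induced by an invariant form on $\g$, even if there is one.
\end{remark}

For $\nu\in E$, the \emph{$\nu$-degree} of a weight $\mu$ is $(\mu,\nu)$. Let $G^\nu\sub Q^\nu$ be the connected subgroups whose Lie superalgebras $\g^\nu\sub\q^\nu$ are spanned by the weight vectors of $\nu$-degree zero, resp.\ non-negative. Then $G^\nu$ is quasireductive, and we view $G^\nu$-modules as $Q^{\pm\nu}$-modules by inflation.

We need three classical facts about $G_0/K_0$; see \cite{Sp} and \cite[Section 26]{Ti}.
\begin{itemize}
\item Maximal $\theta$-split tori are conjugate under $K_0$.
\item We may, and do, choose the positive even roots so that every $W$-orbit which meets $E^-$ has its dominant element in $E^-$.
\item A Borel subgroup of $G_0$ has finitely many orbits on $G_0/K_0$, and contains a $\theta$-stable maximal torus.
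\end{itemize}

\begin{lemma}\label{degree_lemma}
Let $J\sub Q^\eta$ be a closed subgroup containing a subtorus $S'\sub S$, where $\eta$ lies in the real span of the cocharacters of $S'$. Let $F$ be a $J$-module whose $\eta$-degrees are all $\leq0$, and let $F^0$ be its component of degree zero. Then $H^\bullet(J,F)\cong H^\bullet(J\cap G^\eta,F^0)$.
\end{lemma}

\begin{proof}
The torus $S'$ acts on the Hochschild complex $F\otimes k[J]^{\otimes\bullet}$, by conjugation on $k[J]$, and it acts trivially on cohomology. So we may pass to the subcomplex of $\eta$-degree zero. All $\eta$-degrees of $k[Q^\eta]$ are $\leq0$, and the negative ones span the ideal of $G^\eta$. Hence this subcomplex is $F^0\otimes k[J\cap G^\eta]^{\otimes\bullet}$.
\end{proof}

\section{Windows and Weyl modules}\label{sec_windows}

\subsection{Windows}
Fix a number $R\geq\sum_{\beta\in\Delta_{\ol1}}|\beta|$. When we pass to a Levi subgroup we keep the same $E$ and $R$. Let $Y_G$ be the span of all the roots.

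\begin{definition}
Set $C_G=\sum_YB_{2R}(Y)$, the sum over all subspaces spanned by roots. Let $C_G^\circ$ be the same sum with $B_{2R}(Y_G)$ replaced by $B_R(Y_G)$, so that $C_G=C_G^\circ+B_R(Y_G)$. A \emph{window} is a set $\Omega=z+C_G$ or $\Omega=z+C_G^\circ$, where $z\in E$ is $W$-invariant. It is \emph{split} if $z\in E^-$.
\end{definition}

Each line spanned by a root contributes a segment of half-length at least $R$. Hence every window may be written as
\begin{equation}\label{zonotope}
\Omega=z+\sum_{\beta\in\Delta_{\ol1}}[-\beta,\beta]+C',
\end{equation}
where $C'$ is compact, convex, and stable under $W$, $\theta$ and $-1$. The involution plays no other role in this section, except in the last sentence of Lemma \ref{face_lemma}. Our results therefore apply to all Levi subgroups, whether or not they are $\theta$-stable.

For a window $\Omega$, define $\Omega_\nu$ as in the introduction. Then $\Omega_\nu-\nu$ is the face of $\Omega$ on which $(-,\nu)$ is maximal; in particular $\Omega_0=\Omega$. The sets $\Omega_\nu$ partition $E$ and are permuted by $W$. We will use repeatedly that a face of a Minkowski sum is the sum of the corresponding faces.

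\begin{lemma}\label{face_lemma}
Suppose that $\Omega=z+C_G$, or that $\Omega=z+C_G^\circ$ and $G^\nu\neq G$. Then $\Omega_\nu=z'+C_{G^\nu}$, and this is a window for $G^\nu$. It is split if $\Omega$ is split and $\nu\in E^-$.
\end{lemma}

\begin{proof}
The face of $B_t(Y)$ is the whole ball if $Y\perp\nu$, that is, if $Y$ is spanned by roots of $G^\nu$. Otherwise it is the point of length $t$ in the direction of the projection of $\nu$ to $Y$. Let $z'$ be the sum of $z$, $\nu$ and these points. It is fixed by every isometry which permutes the roots and fixes $z$ and $\nu$. This applies to the Weyl group of $G^\nu$, and in the split case to $-\theta$.
\end{proof}

\begin{lemma}\label{shift_lemma}
Let $\mu\in\Omega_\nu$, and let $\sigma$ be the sum of a submultiset $I\sub\Delta_{\ol1}$ consisting of roots of positive $\nu$-degree.
\begin{enumerate}
\item $(\mu-\sigma,\alpha)\geq0$ for every even root $\alpha$ of positive $\nu$-degree.
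\item If $I$ is nonempty, the distance from $\mu-\sigma$ to $\Omega$ is less than $|\nu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Omega=B_R(\R\alpha)+\Omega'$, with $\Omega'$ convex and stable under the reflection $s_\alpha$. Then $\mu=\nu+R\alpha/|\alpha|+y$, where $y$ maximizes the $\nu$-degree on $\Omega'$. Comparing $y$ with $s_\alpha y$ gives $(y,\alpha)\geq0$. Thus $(\mu,\alpha)\geq R|\alpha|\geq(\sigma,\alpha)$.

(2) If we expand $\mu-\nu$ according to \eqref{zonotope}, every $\beta\in I$ has coefficient $1$. Hence $y=\mu-\nu-\sigma$ lies in $\Omega$. It does not maximize the $\nu$-degree, so it is not the point of $\Omega$ nearest to $y+\nu$.
\end{proof}

\subsection{Weyl modules}
Fix a window $\Omega$. The \emph{size} $\|M\|$ of a finite-dimensional $G$-module is the greatest distance from one of its weights to $\Omega$. The possible sizes form a discrete set. Write $\CC_\nu$ for the category of finite-dimensional $G^\nu$-modules with weights in $\Omega_\nu$. It is nonzero for only finitely many $\nu$ of bounded length.

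The $\nu$-degree is constant on $\Omega_\nu$. Let $\Phi_\nu M$ be the component of $M$ of this $\nu$-degree, so that $\Phi_\nu$ is an exact functor to $G^\nu$-modules. If $\|M\|\leq|\nu|$, then no weight of $M$ has larger $\nu$-degree, and $\Phi_\nu M$ is the sum of the weight spaces with weights in $\Omega_\nu$. It follows that a module $M$ of size at most $r$, where $r>0$, has size less than $r$ exactly when $\Phi_\nu M=0$ for all dominant $\nu$ of length $r$.

For $N\in\CC_\nu$ we set
\[
H_\nu(N)=H^0(G/Q^{-\nu},N),\qquad V_\nu(N)=H^0(G/Q^\nu,N^*)^*.
\]

\begin{prop}\label{weyl_prop}
Let $\nu$ be dominant and $N\in\CC_\nu$.
\begin{enumerate}
\item The bundles above have no higher cohomology. Thus $H_\nu$ and $V_\nu$ are exact, and for every $G$-module $M$ we have
\[
\Ext^\bullet_G(M,H_\nu(N))=\Ext^\bullet_{Q^{-\nu}}(M,N),\quad
\Ext^\bullet_G(V_\nu(N),M)=\Ext^\bullet_{Q^{\nu}}(N,M).
\]
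\item $H_\nu(N)$ and $V_\nu(N)$ have size at most $|\nu|$, and the natural maps $\Phi_\nu H_\nu(N)\to N\to\Phi_\nu V_\nu(N)$ are isomorphisms. Both modules are killed by $\Phi_{\nu'}$ for every other dominant $\nu'$ of the same length.
\item If $\|M\|\leq|\nu|$, then
\[
\Ext^\bullet_G(M,H_\nu(N))=\Ext^\bullet_{G^\nu}(\Phi_\nu M,N),\quad
\Ext^\bullet_G(V_\nu(N),M)=\Ext^\bullet_{G^\nu}(N,\Phi_\nu M).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\nu\neq0$. Filter the bundle $N$ on $G/Q^{-\nu}$ by powers of the ideal of odd functions. The layers are the bundles on $G_0/Q_0^{-\nu}$ attached to $N\otimes\Lambda^i(\g_{\ol1}/\q^{-\nu}_{\ol1})^*$. Every irreducible $G_0^\nu$-constituent of such a module has a highest weight $\chi=\mu-\sigma$ as in Lemma \ref{shift_lemma}, with $|I|=i$. By part (1) of that lemma, $\chi$ is dominant for $G_0$. By Bott's theorem the constituent contributes only the irreducible $G_0$-module $L_0(\chi)$, in degree zero.

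If $i>0$, then $\chi$ has distance less than $|\nu|$ from $\Omega$. By convexity, so do all weights of $L_0(\chi)$. If $i=0$, then $\chi\in\Omega_\nu$, and evaluation at the base point identifies $\Phi_\nu L_0(\chi)$ with the constituent we started from. For dominant $\nu'$, the largest $\nu'$-degree on $L_0(\chi)$ is that of $\chi$. So if $|\nu'|=|\nu|$ and $\Phi_{\nu'}L_0(\chi)\neq0$, then $\chi\in\Omega_{\nu'}$ and $\nu'=\nu$.

Together with \eqref{frobenius}, this proves (1) and (2) for $H_\nu$. For $V_\nu$, apply the same argument to $-\Omega$, $-\nu$ and the opposite positive system, and dualize. This gives the second formula in (1) for finite-dimensional $M$, and both sides commute with directed unions. Part (3) follows from (1) and Lemma \ref{degree_lemma}, applied to $J=Q^{\mp\nu}$.
\end{proof}

If $r>0$ and $\|M\|\leq r$, part (3) provides natural maps
\begin{equation}\label{units}
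\bigoplus_{\nu}V_\nu(\Phi_\nu M)\to M\to\bigoplus_\nu H_\nu(\Phi_\nu M),
\end{equation}
where $\nu$ runs over the dominant vectors of length $r$. By part (2) they become isomorphisms under each such $\Phi_\nu$. Their kernels and cokernels therefore have size less than $r$.

\subsection{Projective modules}
Let $P$ be a finite-dimensional projective $G$-module. Write $P^{(r)}$ for its largest quotient of size at most $r$. This is a projective object in the category of modules of size at most $r$. For dominant $\nu$ put $P_\nu=\Phi_\nu P^{(|\nu|)}$. By Proposition \ref{weyl_prop},
\begin{equation}\label{Pnu}
\Hom_{G^\nu}(P_\nu,N)=\Hom_G(P,H_\nu(N))\qquad(N\in\CC_\nu),
\end{equation}
so $P_\nu$ is a projective object of $\CC_\nu$.

\begin{lemma}\label{flag_lemma}
Suppose that $\Ext^{>0}_{G^\nu}(P_\nu,N)=0$ for all dominant $\nu$ and all $N\in\CC_\nu$. Then for every $r\geq0$:
\begin{enumerate}
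\item $P^{(r)}$ has a filtration with layers $V_\nu(P_\nu)$, where $\nu$ is dominant and $|\nu|\leq r$;
\item $\Ext_G^{>0}(P^{(r)},M)=0$ whenever $\|M\|\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct over the possible sizes. The case $r=0$ is the hypothesis for $\nu=0$. Let $r>0$, and let $P'$ be the largest quotient of $P$ of size less than $r$. Consider the first map in \eqref{units},
\[
f:V=\bigoplus_{|\nu|=r}V_\nu(P_\nu)\to P^{(r)}.
\]
If $\|M\|<r$ then $\Ext^\bullet_G(V,M)=0$, by Proposition \ref{weyl_prop}(3). It follows that the cokernel of $f$ is $P'$, and that for such $M$ we have $\Hom_G(\ker f,M)\cong\Ext^1_G(\operatorname{im}f,M)$. The last group sits in an exact sequence
\[
\Ext^1_G(P^{(r)},M)\to\Ext^1_G(\operatorname{im}f,M)\to\Ext^2_G(P',M).
\]
The left term vanishes by the projectivity of $P^{(r)}$ noted above, and the right term vanishes by induction. Taking $M=\ker f$ gives $\ker f=0$. This proves (1), and it also proves (2) when $\|M\|<r$.

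If $M=H_\nu(N)$ with $|\nu|=r$, then (2) follows from Proposition \ref{weyl_prop}(3) and the hypothesis. For general $M$, let $M'$ be the image of the second map in \eqref{units}. The kernel and cokernel of that map have size less than $r$, so it suffices to treat $M'$. The long exact sequence gives $\Ext^i_G(P^{(r)},M')=0$ for $i\geq2$, and for $i=1$ this holds by projectivity.
\end{proof}

The next proposition is the reason for the shape of $C_G$.

\begin{prop}\label{dichotomy}
Let $\Omega=z+C_G$, and let $\ol P$ be an indecomposable projective object of $\CC_0$.
\begin{enumerate}
\item $\Ext_G^{>0}(\ol P,M)=0$ for all $M\in\CC_0$.
\item Either $\ol P$ is a projective $G$-module, or it is filtered by Weyl modules $V_\nu(P_\nu)$ for the window $\Omega^\circ=z+C_G^\circ$. In the latter case each $\nu$ is dominant, $G^\nu\neq G$, and $P_\nu$ is projective among the $G^\nu$-modules with weights in $\Omega^\circ_\nu$.
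\end{enumerate}
\end{prop}

\begin{proof}
We induct on $\dim\g$. The module $\ol P$ is the largest quotient of some $P=P(L)$ lying in $\CC_0$, where $L\in\CC_0$ is simple. Each weight of $P$ differs from a weight of $L$ by a vector in $B_R(Y_G)$. If the weights of $L$ lie in $\Omega^\circ$, then $P\in\CC_0$ and $\ol P=P$, and we are done.

Otherwise we apply Lemma \ref{flag_lemma} to $P$ and the window $\Omega^\circ$. For this window $P^{(0)}=0$. All weights of $P$ lie in $z+Y_G$, so $P_\nu\neq0$ forces $0\neq\nu\in Y_G$, and hence $G^\nu\neq G$. By Lemma \ref{face_lemma} and the inductive hypothesis, the lemma applies. Finally, $\Omega$ is the set of points of $z+Y_G$ within distance $R$ of $\Omega^\circ$. Thus $\ol P=P^{(R)}$, and both statements follow.
\end{proof}

\begin{cor}\label{proj_flag}
Let $\Omega=z+C_G$. Then every finite-dimensional projective module $P$ has a filtration with layers $V_\nu(P_\nu)$, for $\nu$ dominant.
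\end{cor}

\begin{proof}
By Lemma \ref{face_lemma} and Proposition \ref{dichotomy}(1) for the groups $G^\nu$, Lemma \ref{flag_lemma} applies. Take $r$ large.
\end{proof}

\section{Branching to $K$}

We prove Theorem \ref{intro_branching} for all split windows.

\begin{thm}\label{branching}
Let $\Omega$ be a split window, let $\nu$ be dominant, and let $N\in\CC_\nu$. If $\nu\notin E^-$ then $\Ext^\bullet_G(V_\nu(N),k[X])=0$. If $\nu\in E^-$ then, naturally in $N$,
\[
\Ext^\bullet_G(V_\nu(N),k[X])\cong\Ext^\bullet_{K^\nu}(N,k)\cong\Ext^\bullet_{G^\nu}(N,k[G^\nu/K^\nu]).
\]
\end{thm}

Write $Q=Q^\nu$ and $\q=\q^\nu$. By Proposition \ref{weyl_prop}(1), we must compute $\Ext^\bullet_Q(N,k[X])$.

\subsection{Orbits of a parabolic subgroup}
The group $Q_0$ has finitely many orbits on $X_0$. Each contains a point $x=gK_0$ such that the involution $\theta_x=\Ad(g)\,\theta\Ad(g)^{-1}$ preserves $S$. Since $\theta_x$ differs from $\theta$ by an inner automorphism, it acts on $E$ as $w\theta$ for some $w\in W$. Fix such a point, write $K_x=gKg^{-1}$, and put
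\[
J=Q\cap K_x,\qquad \NN=\g/(\q+\k_x),\qquad \eta=\nu+\theta_x\nu.
\]
The orbit $Q/J$ is a smooth locally closed subvariety of $X$, with normal space $\NN$ at $x$. We have $J\sub Q^\nu\cap Q^{\theta_x\nu}\sub Q^\eta$. Further $J$ contains $S'=(S^{\theta_x})^\circ$, and $\eta$ is a real cocharacter of $S'$.

For a root $\beta$ put $a_\beta=(\beta,\nu)$ and $b_\beta=(\beta,\theta_x\nu)$. Since $\q+\k_x$ contains $\theta_x\q$, the $S'$-module $\NN$ is a quotient of the sum of the root spaces with $a_\beta<0$ and $b_\beta<0$. So the $\eta$-degrees of $\NN$ are negative, and the $\eta$-degrees of $\Lambda^\bullet\NN_{\ol1}^*$ are at most
\[
m:=\sum_{\beta\in\Delta_{\ol1},\ a_\beta<0,\ b_\beta<0}(|a_\beta|+|b_\beta|).
\]

\begin{lemma}\label{estimate}
Every $\mu\in\Omega_\nu$ satisfies $(\mu,\eta)\geq m+\frac12|\eta|^2$.
\end{lemma}

\begin{proof}
By \eqref{zonotope} we may write $\mu=\nu+z+y+\sum_{\beta\in\Delta_{\ol1}}t_\beta\beta$. Here $y$ maximizes the $\nu$-degree on $C'$, $|t_\beta|\leq1$, and $t_\beta a_\beta=|a_\beta|$. We pair each term with $\eta$.

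First, $(\nu,\eta)=\frac12|\eta|^2$. Next $\theta_xz=-z$, so $(z,\eta)=0$. Since $-\theta_xy\in C'$, we have $(y,\eta)=(y,\nu)-(-\theta_xy,\nu)\geq0$. Finally, $\theta_x$ permutes $\Delta_{\ol1}$ and exchanges the functions $a$ and $b$. Therefore
\[
\sum_\beta t_\beta(\beta,\eta)=\sum_\beta(|a_\beta|+t_\beta b_\beta)=\sum_\beta(|b_\beta|+t_\beta b_\beta)\geq\sum_{a_\beta<0,\ b_\beta<0}2|b_\beta|=m.\qedhere
\]
\end{proof}

\subsection{Local cohomology}
Let $O=Q/J$ be the orbit of $x$, and let $U\sub X$ be a $Q$-stable open subset in which $O$ is closed. The cohomology with supports $R\Gamma_O(U,\OO_X)$ is an object of the derived category of $Q$-modules.

\begin{lemma}\label{local_vanishing}
If $\eta\neq0$, then $\Ext^\bullet_Q(N,R\Gamma_O(U,\OO_X))=0$.
\end{lemma}

\begin{proof}
Locally $O$ is cut out by part of a coordinate system, say even functions $t_1,\dots,t_e$ and odd functions $\xi_1,\dots,\xi_d$. Hence the only nonzero local cohomology sheaf is $\mathcal H^e_O(\OO_X)$. Filter it by the annihilators of the powers of the ideal of $O$. This filtration is exhaustive and $Q$-stable. Its layers are equivariant vector bundles on $O$, and together they have a local basis of monomials
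\[
t_1^{-n_1}\cdots t_e^{-n_e}\,\xi_{i_1}\cdots\xi_{i_l},\qquad n_j\geq1.
\]
Near $x$ we may take the coordinates to be weight vectors for $S'$. So the fibre $F$ of any layer at $x$ is, as an $S'$-module, a summand of
\[
\Sym(\NN_{\ol0})\otimes\Lambda^e\NN_{\ol0}\otimes\Lambda^\bullet\NN_{\ol1}^*.
\]
Its $\eta$-degrees are thus at most $m$.

By \eqref{frobenius}, this layer contributes $\Ext^\bullet_J(N,F)=H^\bullet(J,N^*\otimes F)$, up to a shift. By Lemma \ref{estimate} all $\eta$-degrees of $N^*\otimes F$ are negative, so the contribution vanishes by Lemma \ref{degree_lemma}. Sheaf cohomology and $\Ext^\bullet_Q(N,-)$ commute with directed unions, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branching}]
Suppose that $\eta=0$ for some $x$. Then $\NN=0$, so the orbit of $x$ is the unique open orbit. Further $\nu$ is a real cocharacter of a $\theta_x$-split torus, and such a torus is $G_0$-conjugate into $A$. Hence $\nu\in WE^-$, and since $\nu$ is dominant, $\nu\in E^-$.

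Thus if $\nu\notin E^-$, Lemma \ref{local_vanishing} applies to every orbit. Removing closed orbits one at a time, we find that $\Ext^\bullet_Q(N,k[X])=0$.

If $\nu\in E^-$, the point $eK$ has $\eta=0$. Its orbit is open, and its stabilizer is $Q^\nu\cap Q^{-\nu}\cap K=K^\nu$. Lemma \ref{local_vanishing} applies to all the other orbits. Restriction to the open orbit therefore gives
\[
\Ext^\bullet_Q(N,k[X])\cong\Ext^\bullet_Q(N,R\ind_{K^\nu}^Qk)=\Ext^\bullet_{K^\nu}(N,k).\qedhere
\]
\end{proof}

\section{The Peter--Weyl filtration}

Throughout this section $\Omega=z+C_G$ is a split window, and $F_r$ and $\BB_\nu$ are defined with respect to it. Theorem \ref{intro_PW} is the case $z=0$. It will be convenient to set $\BB_\nu=0$ for $\nu\notin E^-$.

\subsection{Proof of the theorem}

\begin{lemma}\label{acyclic}
If $\ol P$ is a projective object of $\CC_0$, then $\Ext^{>0}_G(\ol P,k[X])=0$.
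\end{lemma}

\begin{proof}
We induct on $\dim\g$, and may assume $\ol P$ is indecomposable. By Proposition \ref{dichotomy}(2), it suffices to show that $\Ext^{>0}_G(V_\nu(P_\nu),k[X])=0$ for the Weyl modules which appear there. Apply Theorem \ref{branching} to the split window $\Omega^\circ$. If $\nu\notin E^-$ we obtain zero. Otherwise we obtain $\Ext^{>0}_{G^\nu}(P_\nu,k[G^\nu/K^\nu])$, which vanishes by Lemma \ref{face_lemma} and the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_PW}]
Only finitely many simple modules have their weights in a given bounded set, and each has finite multiplicity in $k[X]$. So $F_r$ is finite-dimensional, and likewise $\BB_\nu$. It is clear that the $F_r$ exhaust $k[X]$. The vanishing of higher cohomology is Proposition \ref{weyl_prop}(1).

Let $\nu$ be dominant of length $r$. For $N\in\CC_\nu$, Proposition \ref{weyl_prop} and Theorem \ref{branching} give natural isomorphisms
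\begin{align*}
\Hom_{G^\nu}(N,\Phi_\nu F_r)&\cong\Hom_G(V_\nu(N),F_r)\\
&=\Hom_G(V_\nu(N),k[X])\cong\Hom_{G^\nu}(N,\BB_\nu).
\end{align*}
Hence $\Phi_\nu F_r\cong\BB_\nu$. For $r>0$, the second map in \eqref{units} for $M=F_r$ has kernel of size less than $r$. It also kills $F_{<r}$, by Proposition \ref{weyl_prop}(3). We obtain an injection
\begin{equation}\label{injection}
F_r/F_{<r}\hookrightarrow\bigoplus_{|\nu|=r}H_\nu(\BB_\nu),
\end{equation}
the sum being over dominant $\nu$. For $r=0$ both sides are $\BB_0$.

To prove surjectivity we count composition factors. Let $P$ be a finite-dimensional projective module, filtered by the modules $V_\nu(P_\nu)$ as in Corollary \ref{proj_flag}. By Theorem \ref{branching}, and Lemma \ref{acyclic} applied to the spaces $G^\nu/K^\nu$, we have $\Ext^1_G(V_\nu(P_\nu),k[X])=0$ for all $\nu$. Using \eqref{Pnu}, we find that
\begin{align*}
\dim\Hom_G(P,k[X])&=\sum_\nu\dim\Hom_G(V_\nu(P_\nu),k[X])\\
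&=\sum_\nu\dim\Hom_{G^\nu}(P_\nu,\BB_\nu)=\sum_\nu\dim\Hom_G(P,H_\nu(\BB_\nu)).
\end{align*}
The left side is finite, and equals $\sum_r\dim\Hom_G(P,F_r/F_{<r})$. So $\Hom_G(P,-)$ vanishes on the cokernel of \eqref{injection}, for every $r$ and every $P$. Hence these cokernels are zero.
\end{proof}

\subsection{The layers}

\begin{proof}[Proof of Corollary \ref{intro_regular}]
Since $\Omega$ is stable under $-\theta$, we have $\nu\in E^-$. Also $|\lambda-\nu|\leq c$, so $\lambda$ and $\nu$ have the same sign on every root. Thus $\nu$ is dominant, $Q^{-\nu}=Q^{-\lambda}$ and $G^\nu=Z$.

By Lemma \ref{face_lemma}, $\Omega_\nu=z'+C_Z$ with $z'\in E^-$. The roots of $Z$ are orthogonal to $E^-$, so $z'=\lambda$ and $\BB_\nu\sub I(\lambda)$. On the other hand $Z_0/(Z_0\cap K_0)=A/(A\cap K)$, so as a $Z_0$-module $I(\lambda)$ is the twist by $\lambda$ of the exterior algebra on $(\p_{\ol1}^A)^*$. By \eqref{zonotope} its weights lie in $\lambda+C_Z$. Hence $\BB_\nu=I(\lambda)$.
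\end{proof}

\begin{cor}\label{cor_char}
The characters of the modules $\BB_\nu$ can be computed recursively from $G_0$, $K_0$ and the action of $G_0$ and $\theta$ on $\g_{\ol1}$. In particular they do not depend on the bracket on $\g_{\ol1}$.
\end{cor}

\begin{proof}
By Lemma \ref{face_lemma} it suffices to treat $\BB_0$, assuming the result for proper Levi subgroups. The summand of $k[X]$ with weights in $z+Y_G$ has layers $\BB_0$ and $H_\nu(\BB_\nu)$ for $0\neq\nu\in Y_G$. For such $\nu$ we have $G^\nu\neq G$, and the $G_0$-constituents of $H_\nu(\BB_\nu)$ were found in the proof of Proposition \ref{weyl_prop}. Subtract them from those of $\ind_{K_0}^{G_0}\Lambda^\bullet\p_{\ol1}^*$, where all multiplicities are finite.
\end{proof}

\subsection{Branching for arbitrary modules}

\begin{cor}\label{cor_les}
Let $M$ be a finite-dimensional $G$-module of size $r$. Then $\Ext^\bullet_K(M,k)\cong\Ext^\bullet_G(M,F_r)$, and there is a long exact sequence
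\[
\cdots\to\Ext^i_G(M,F_{<r})\to\Ext^i_K(M,k)\to\bigoplus_\nu\Ext^i_{K^\nu}(\Phi_\nu M,k)\to\cdots,
\]
where $\nu$ runs over the dominant elements of $E^-$ of length $r$.
\end{cor}

\begin{proof}
By Proposition \ref{weyl_prop}(3), $\Ext^\bullet_G(M,H_\nu(\BB_\nu))$ is zero if $|\nu|>r$, and is $\Ext^\bullet_{G^\nu}(\Phi_\nu M,\BB_\nu)$ if $|\nu|=r$. Resolve $\Phi_\nu M$ by projective objects of $\CC_\nu$. By Proposition \ref{dichotomy}(1) and Lemma \ref{acyclic}, this resolution computes $\Ext$ into both $\BB_\nu$ and $k[G^\nu/K^\nu]$, and the two complexes coincide. Now apply Theorem \ref{intro_PW}.
\end{proof}

\section{The action of the anticentre}\label{sec_ghost}

\subsection{The element $v_{\g}$}
We recall some facts from Sections 6, 7 and 9 of \cite{Sh1}. The module $\Ind_{\g_{\ol0}}^{\g}k$ contains a one-dimensional submodule $D$, on which $G_0$ acts as on the top exterior power of $\g_{\ol1}$. For every $G_0$-module $V$ we have
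\begin{equation}\label{ind_coind}
\Ind_{\g_{\ol0}}^{\g}V\cong\Coind_{\g_{\ol0}}^{\g}(V\otimes D).
\end{equation}
Let $v_{\g}\in\UU\g$ represent a generator of $D$. The twisted adjoint action of $\g$ on $\UU\g$ is given by $\ad'(x)(u)=xu-(-1)^{\ol x\,\ol u+\ol x}ux$. The anticentre $\AA$ is the eigenspace of this action for the character of $D$. Its elements are
\[
T_z=\ad'(v_{\g})(z),\qquad z\in\ZZ(\UU\g_{\ol0}).
\]
We do not assume that $D$ is trivial.

Let $M$ be a finite-dimensional module with parity operator $\delta$. The map $\UU\g\to\End_k(M)$, $u\mapsto u\delta$, carries $\ad'$ to the usual action on $\End_k(M)$. Hence
\begin{equation}\label{transfer}
T_z\delta=v_{\g}\cdot(z\delta)\quad\text{in }\End_k(M).
\end{equation}
In particular $T_z\delta$ defines a $G$-homomorphism $D\otimes M\to M$.

\begin{lemma}\label{norm_lemma}
Let $V$ be a finite-dimensional projective module, and let $w\in V^{G_0}$ be even. Then $v_{\g}w\neq0$ if and only if some $G$-invariant functional on $V$ is nonzero at $w$.
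\end{lemma}

\begin{proof}
We first check that $D$ is the socle of $P(k)$. The injective hull of $D$ is $P(L)$ for some simple $L$. For a simple $G_0$-module $V_0$, it is a summand of $\Ind_{\g_{\ol0}}^{\g}V_0$ exactly when $V_0$ occurs in $L$. By \eqref{ind_coind} this happens exactly when $V_0$ is the even trivial module. So $L=k$.

The space $\Hom_G(D,\Ind_{\g_{\ol0}}^{\g}k)$ is one-dimensional, by \eqref{ind_coind}. So we may write $\Ind_{\g_{\ol0}}^{\g}k=P(k)\oplus P'$ with $D\sub P(k)$. The invariant functionals on this module are the multiples of the counit, and the counit is nonzero on $P(k)$. Let $\phi:\Ind_{\g_{\ol0}}^{\g}k\to V$ be the map sending $1$ to $w$. Then $v_{\g}w\neq0$ exactly when $\phi$ is injective on $P(k)$.

If $\phi|_{P(k)}$ is injective then it splits, so there is an invariant functional $\ell$ with $\ell\phi\neq0$. Then $\ell(w)\neq0$. Conversely suppose that $\ell(w)\neq0$, where we may assume $\ell$ is even. Since $V$ is projective, $\ell$ lifts to a map $V\to P(k)$. The composite $P(k)\to V\to P(k)$ is nonzero on the top, so it is an isomorphism.
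\end{proof}

\subsection{Proof of the conjecture}

\begin{proof}[Proof of Theorem \ref{intro_ghost}(1)--(3)]
Write $P=P(L)$, and let $g:P'\to P$ be an even $G$-homomorphism from a finite-dimensional projective module. The module $\Hom_k(P',P)$ is projective. Its invariant functionals are the maps $f\mapsto\str(fh)$ for $h\in\Hom_G(P,P')$. By \eqref{transfer} we have $T_z\delta g=v_{\g}\cdot(z\delta g)$. Further $\str(z\delta gh)$ is zero for odd $h$, and equals $\tr_P(zgh)$ for even $h$. So Lemma \ref{norm_lemma} says that
\begin{equation}\label{criterion}
T_z\delta g=0\iff\tr_P(zgh)=0\ \text{ for all even }h\in\Hom_G(P,P').
\end{equation}

Take $g$ with image equal to the radical of $P$. Then every $gh$ is nilpotent and commutes with $z$, so the traces vanish. Thus $T_z$ annihilates the radical.

Now take $P'=P$ and $g=\operatorname{id}$. An even endomorphism of $P$ is the sum of a scalar and a nilpotent endomorphism. So \eqref{criterion} shows that $T_z$ vanishes on $P$ exactly when $\tr_P(z)=0$. Since $\tr_P(1)=\dim P\neq0$, the element $T_{\g}$ is nonzero on $P$. Its image is a submodule isomorphic to $D\otimes L$, so it is the socle. This proves (1). Applying the same criterion to $z-\tr_P(z)/\dim P$ proves (3).

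For (2), let $M$ have no nonzero projective summand. It is the sum of the images of homomorphisms $P(L)\to M$. None of these is injective, since $P(L)$ is an injective module. So each kills the socle of $P(L)$, which contains $T_zP(L)$. Hence $T_zM=0$.
\end{proof}

\subsection{Characters of projective modules}
For the last part of the theorem we need an analogue of Brauer's theorem that a projective module of a finite group is determined by its character.

\begin{lemma}\label{euler_lemma}
If $V$ is a finite-dimensional projective $G$-module, then $\dim V^G$ depends only on the character of $V$.
\end{lemma}

\begin{proof}
Let $\s=\operatorname{Lie}S$. We compute the Euler characteristic of the relative cohomology $H^\bullet(\g,\s;V)$ in two ways.

By Shapiro's lemma, for a finite-dimensional $G_0$-module $V_0$ we have
\[
H^\bullet(\g,\s;\Coind_{\g_{\ol0}}^{\g}V_0)=V_0^{G_0}\otimes H^\bullet(\g_{\ol0},\s).
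\]
A simple module which is not trivial, up to parity, has a nontrivial $G_0$-constituent. Its injective hull therefore has no cohomology. Taking $V_0=k$, we see that the injective hull of $k$ has cohomology $H^\bullet(\g_{\ol0},\s)$, of Euler characteristic $|W|$. So the Euler characteristic for $V$ is $|W|\dim V^G$.

Now choose $\nu$ orthogonal to no root, and write $\b=\q^\nu=\h\oplus\n$, with $\h=\g^\nu$. The Hochschild--Serre spectral sequence for $\b\sub\g$ has
\[
E_1^{p,q}=H^q(\b,\s;V_p),\qquad V_p=\Lambda^p(\g/\b)^*\otimes V,
\]
where exterior powers are taken in the super sense. Since $V_p$ is projective over $G^\nu$, the column $E_1^{p,\bullet}$ is the cohomology of the finite-dimensional complex $(\Lambda^\bullet\n^*\otimes V_p)^{\h}$. The zero weight space of a projective $G^\nu$-module is free over $\Lambda^\bullet\h_{\ol1}$. So the $q$th term of this complex has dimension $2^{-\dim\h_{\ol1}}\dim(\Lambda^q\n^*\otimes V_p)^{\s}$. Thus the Euler characteristic of each column depends only on the character of $V$.

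It remains to show that $E_1^{p,\bullet}=0$ for large $p$. We may assume that $V$ is induced from $\g_{\ol0}$. By the PBW theorem it then has a finite $\b$-stable filtration whose layers are induced, and hence also coinduced, from finite-dimensional $\b_{\ol0}$-modules $U$. Such a layer contributes $H^\bullet(\b_{\ol0},\s;\Lambda^p(\g/\b)^*\otimes U)$. This vanishes for large $p$, because $\Lambda^\bullet\n_{\ol0}^*\otimes\Lambda^p(\g/\b)^*\otimes U$ then has only positive $\nu$-degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_ghost}(4)]
Let $P$ and $P'$ be finite-dimensional projective modules with the same character. Applying Lemma \ref{euler_lemma} to $P^*\otimes L$ and $(P')^*\otimes L$, we obtain $\dim\Hom_G(P,L)=\dim\Hom_G(P',L)$ for all simple $L$. So $P$ and $P'$ have the same indecomposable summands up to parity. Hence the characters of the modules $P(L)$, with $L$ taken up to parity, are linearly independent over $\mathbb Z$, and therefore over $k$.

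Since $G_0$ is connected, distinct simple $G_0$-modules have distinct central characters. It follows that the functionals $z\mapsto\tr_{P(L)}(z)$ on $\ZZ(\UU\g_{\ol0})$ are linearly independent, as required.
\end{proof}

\begin{thebibliography}{RSSS}

\bibitem[AS]{AS} A. Alldridge and S. Schmittner, \emph{Spherical representations of Lie supergroups}, J. Funct. Anal. \textbf{268} (2015), 1403--1453.

\bibitem[BC]{BC} D. Benson and J. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra \textbf{104} (1986), 329--350.

\bibitem[Br]{Br} J. Brundan, \emph{Modular representations of the supergroup $Q(n)$, II}, Pacific J. Math. \textbf{224} (2006), 65--90.

\bibitem[Go]{Go} M. Gorelik, \emph{On the ghost centre of Lie superalgebras}, Ann. Inst. Fourier \textbf{50} (2000), 1745--1764.

\bibitem[GSS]{GSS} M. Gorelik, V. Serganova and A. Sherman, \emph{On the Grothendieck ring of a quasireductive Lie superalgebra}, preprint (2022).

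\bibitem[GS]{GS} C. Gruson and V. Serganova, \emph{Bernstein--Gel'fand--Gel'fand reciprocity and indecomposable projective modules for classical algebraic supergroups}, Mosc. Math. J. \textbf{13} (2013), 281--313.

\bibitem[Hi]{Hi} D. G. Higman, \emph{On orders in separable algebras}, Canad. J. Math. \textbf{7} (1955), 509--515.

\bibitem[Ke]{Ke} G. Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. \textbf{29} (1978), 310--396.

\bibitem[LZ]{LZ} R. La Scala and A. N. Zubkov, \emph{Donkin--Koppinen filtration for general linear supergroups}, arXiv:0812.3179.

\bibitem[MT]{MT} A. Masuoka and Y. Takahashi, \emph{Geometric construction of quotients $G/H$ in supersymmetry}, Transform. Groups \textbf{26} (2021), 347--375.

\bibitem[Pe]{Pe} I. Penkov, \emph{Borel--Weil--Bott theory for classical Lie supergroups}, J. Soviet Math. \textbf{51} (1990), 2108--2140.

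\bibitem[RSSS]{RSSS} S. Reif, S. Sahi, V. Serganova and A. Sherman, \emph{The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions}, arXiv:2606.11407.

\bibitem[Se]{Se} V. Serganova, \emph{Quasireductive supergroups}, in: New developments in Lie theory and its applications, Contemp. Math. \textbf{544}, Amer. Math. Soc., 2011, 141--159.

\bibitem[SV]{SV} A. N. Sergeev and A. P. Veselov, \emph{Symmetric Lie superalgebras and deformed quantum Calogero--Moser problems}, arXiv:1412.8768.

\bibitem[Sh1]{Sh1} A. Sherman, \emph{Ghost distributions on supersymmetric spaces I: Koszul induced superspaces, branching, and the full ghost centre}, arXiv:2101.11285.

\bibitem[Sh2]{Sh2} A. Sherman, \emph{Ghost distributions on supersymmetric spaces II: basic classical superalgebras}, arXiv:2208.09866.

\bibitem[Sh3]{Sh3} A. Sherman, \emph{On the Cartan--Helgason theorem for supersymmetric pairs}, arXiv:2403.19145.

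\bibitem[SVdB]{SVdB} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, arXiv:1603.02858.

\bibitem[Sp]{Sp} T. A. Springer, \emph{Some results on algebraic groups with involutions}, in: Algebraic groups and related topics, Adv. Stud. Pure Math. \textbf{6}, North-Holland, 1985, 525--543.

\bibitem[Ti]{Ti} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\end{thebibliography}

\end{document}
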